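# Linear Equations and Conjugacy over the Free Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear equation over a noncommutative ring may have coefficients on both sides of its unknowns. We prove that no algorithm decides whether a finite system of such equations is solvable in the free field, the skew field of noncommutative rational functions, over any ground field. As a consequence, conjugacy of pairs of matrices over the free field is undecidable, even when the size and one of the two pairs are fixed.

**Keywords:** Free field, Noncommutative rational function, Sylvester equation, Simultaneous conjugacy, Collatz function, Undecidability.

## 1 Introduction

***Linear equations.*** When multiplication does not commute, a linear equation can multiply an unknown on the left in one term and on the right in another. Very short systems then become expressive. The system in Figure 1 has coefficients in two noncommuting variables $x$ and $y$, and unknowns $p$, $q$ and $\eta$. It performs a *substitution*.

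$$xp=px,\qquad xq=qx,\qquad x^2\eta-\eta x=qy-yp.$$

**Figure 1.** *The first two equations make $p$ and $q$ functions of $x$. The third has a solution $\eta$ exactly when $q(x)=p(x^2)$.*

Two-sided equations arise whenever we compare two tuples of matrices. The tuples $(M_i)$ and $(M'_i)$ are *conjugate* when $GM_i=M'_iG$ for a single invertible $G$ and all $i$. This is decidable in polynomial time over finite fields and number fields [4], and it is decidable over the integers [18].

***The free field.*** The *free field* is the skew field of rational functions in noncommuting variables [1, 8]. Its elements are the formulas, built from sums, products and inverses, that can be evaluated on matrices of unspecified size. Cohn solved its word problem [5], which over $\mathbb Q$ can even be solved in polynomial time [10, 12]. Gaussian elimination therefore handles every system whose coefficients all stand on the left.

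Elimination does not apply to two-sided systems. We know of no earlier answer to whether their solvability, or the conjugacy of tuples of matrices, is decidable over the free field.

We show that both problems are undecidable. Substitutions move exponents, and moving exponents is enough to iterate an arithmetic function. For instance, the $3n+1$ problem becomes the linear system in Figure 2.

$$\begin{gathered}
xp_i=p_ix\quad(i=0,1),\qquad xq_j=q_jx\quad(j=0,1,2),\\
x^2\eta_0-\eta_0x=q_0y-yp_0,\qquad x^2\eta_1-\eta_1x=q_1y-yp_1,\\
x^3\eta_2-\eta_2x=q_2y-yp_1,\\
q_0+xq_1-p_0-x^2q_2=x^N-x.
\end{gathered}$$

**Figure 2.** *This system has a polynomial solution exactly when the $3n+1$ iteration takes $N$ to $1$.*

### 1.1 Contributions

We represent every recursively enumerable set by a linear system over the free field (Theorem 4.4). The coefficients are integer polynomials in $x$ and $y$, the same for every ground field. The input enters through one monomial on the right-hand side, and there is never more than one solution.

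We deduce that conjugacy of pairs of matrices over the free field is undecidable (Theorem 5.4). The matrices are unipotent and of a fixed size, and only one entry of one matrix varies.

The main tool is that substitution of rational functions is definable by linear equations (Theorem 2.2). The same construction treats homogeneous systems (Corollary 4.5) and formal power series (Theorem 4.7).

Our systems have many unknowns, although their number is fixed. We do not settle the case of one scalar unknown.

### 1.2 Related work

***Equations in free algebras.*** Kharlampovich and Myasnikov [14] proved that polynomial equations are undecidable over free associative algebras and many group algebras, by means of a Pell equation. Umirbaev [20] proved that membership in finitely generated one-sided ideals of the tensor square of a free algebra is undecidable. After adding a fresh letter, this yields undecidable linear equations over a free algebra. Undecidability for *polynomial* solutions is therefore not new. Neither result covers *rational* solutions, which are our subject.

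***Equations in skew fields.*** Macintyre [15] showed that the word problem for skew fields in general is unsolvable. Our results concern a single skew field whose word problem is solvable. Cohn studied the equation $a\xi-\xi b=c$ [6] and the centralizers of the free field [7]. Evaluation on block triangular matrices is a standard technique for noncommutative rational functions [13].

***Collatz functions.*** Conway [9] simulated Minsky's counter machines [16] by functions that are linear on residue classes. We repeat his encoding and add a growth factor. Berg and Meinardus [3] expressed the $3n+1$ problem through functional equations for generating series, as we do in Section 3.

***Separated variables.*** In commutative algebra, $q(u)=p(\varphi(u))$ holds exactly when $\varphi(u)-v$ divides $q(u)-p(v)$. This idea is familiar from counterexamples to Artin approximation with constraints on the variables [2]. In our setting the constraints need not be imposed, because the letter $y$ keeps the two variables apart.

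***Matrix problems.*** Roth [17] related the equation $A\Xi-\Xi B=C$ to the similarity of block matrices. Packing a tuple of matrices into a pair is a classical device; see Gelfand and Ponomarev [11]. We prove the versions we need over arbitrary rings.

### 1.3 Synopsis

The proof is a chain of three translations. A machine becomes a functional equation, the functional equation becomes a linear system, and the linear system becomes a conjugacy problem.

Section 1.4 recalls the free field. Section 2 defines substitution by linear equations. Section 3 builds the functional equation. Section 4 proves undecidability for linear systems, and Section 5 proves it for conjugacy. The Appendix contains the proofs of two background results.

### 1.4 Prelude: The free field

Fix a field $K$ and a finite set $X$ of letters containing $x$ and $y$. We write $K\langle X\rangle$ for the free algebra and $\mathcal D$ for the free field on $X$ over $K$. Fix also an algebraically closed field $\Omega$ of infinite transcendence degree over $K$.

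**Definition 1.1.** A *rational expression* is a term built from $K$ and $X$ by sums, products and inverses. A *point* of size $n$ is a tuple $P=(P_z)_{z\in X}$ of $n\times n$ matrices over $\Omega$. The *domain* of an expression $r$ is the set of points at which all the required inverses exist. On the domain, $r(P)$ denotes the value.

The following description is all we need to know about $\mathcal D$.

**Theorem 1.2** (Amitsur, Cohn [1, 8]; see also [13])**.** *Every rational expression with non-empty domain has a value in $\mathcal D$, and every element of $\mathcal D$ is such a value. The value is zero if and only if the expression vanishes on its whole domain.*

We tacitly choose such an expression for each element of $\mathcal D$. A polynomial identity between finitely many elements then holds at every point common to their domains.

**Definition 1.3.** A point $P$ is *generic* when $P_x$ is diagonal and its *coordinates* are algebraically independent over $K$. The coordinates are the diagonal entries of $P_x$ and all entries of the other matrices.

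**Lemma 1.4.** *Let $r$ be an expression whose domain contains a point of size $n_0$.*

1. *If $P$ and $Q$ lie in the domain, so does every block upper triangular point $W$ with diagonal blocks $P$ and $Q$. The matrix $r(W)$ is block upper triangular, with diagonal blocks $r(P)$ and $r(Q)$.*
2. *Every generic point whose size is a multiple of $n_0$ lies in the domain.*
3. *If $r$ vanishes at all these generic points, then $r=0$ in $\mathcal D$.*

*Proof.* Appendix, Lemma A.1. ∎

In particular, finitely many elements of $\mathcal D$ can always be evaluated together at all generic points of a suitable size.

## 2 Substitution Equations

This section justifies Figure 1, for rational as well as polynomial solutions (Theorem 2.2).

### 2.1 Functions of one variable

The subfield $K(x)\subseteq\mathcal D$ is cut out by one linear equation.

**Theorem 2.1** (see [7])**.** *An element $p\in\mathcal D$ satisfies $xp=px$ if and only if $p\in K(x)$.*

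*Proof sketch.* At a generic point, the value of $p$ is diagonal. Gluing two generic points along a common eigenvalue of $x$ shows that each diagonal entry depends only on the corresponding eigenvalue. The complete proof is in the Appendix, Theorem A.2. ∎

### 2.2 Substitution

**Theorem 2.2.** *Let $a\ge2$ and $p,q\in K(x)$. The equation*
$$x^a\eta-\eta x=qy-yp\tag{1}$$
*has a solution $\eta\in\mathcal D$ if and only if $q(x)=p(x^a)$, and the solution is then unique. For a polynomial $p=\sum_n\gamma_nx^n$, it is*
$$\eta=\sum_{n\ge1}\gamma_n\sum_{i+j=n-1}x^{ai}yx^j.\tag{2}$$

*Proof.* Suppose that $\eta$ solves (1). Choose a generic point $P$ of a suitable size, with $P_x=\operatorname{diag}(u_1,\dots,u_n)$. Obtain $Q$ from $P$ by replacing $P_x$ with $P_x^a$. The point $Q$ is again generic. Define a block triangular point $W$ by
$$W_x=\begin{pmatrix}P_x&0\\0&Q_x\end{pmatrix},\qquad W_y=\begin{pmatrix}P_y&I\\0&Q_y\end{pmatrix},$$
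and $W_z=\operatorname{diag}(P_z,Q_z)$ for the other letters. By Lemma 1.4, equation (1) can be evaluated at $W$. Let $Z$ be the upper right block of $\eta(W)$. The upper right block of (1) reads
$$P_x^aZ-ZP_x^a=q(P_x)-p(P_x^a).$$
The left side has zero diagonal, so $q(u_1)=p(u_1^a)$. Since $u_1$ is transcendental over $K$, we get $q(x)=p(x^a)$.

Conversely, suppose that $q(x)=p(x^a)$, and write $p=\alpha/\beta$ with $\alpha,\beta\in K[x]$. In commuting variables $u$ and $v$, the quotient
$$\frac{\alpha(u^a)\beta(v)-\beta(u^a)\alpha(v)}{u^a-v}=\sum_{i,j}h_{ij}u^iv^j$$
is a polynomial. The element $h=\sum h_{ij}x^iyx^j$ satisfies
$$x^ah-hx=\alpha(x^a)\,y\,\beta(x)-\beta(x^a)\,y\,\alpha(x).$$
Hence $\eta=\beta(x^a)^{-1}h\,\beta(x)^{-1}$ solves (1). For $\beta=1$, this is (2).

For uniqueness, suppose that $x^a\eta=\eta x$. At a generic point, $(u_i^a-u_j)\,\eta(P)_{ij}=0$ for all $i,j$. The first factor is never zero, because $a\ge2$. By Lemma 1.4, $\eta=0$. ∎

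### 2.3 Towards iteration

**Example 2.3** (The $3n+1$ problem)**.** Let $T(2n)=n$ and $T(2n+1)=3n+2$. We look for polynomial solutions of Figure 2.

By Theorems 2.1 and 2.2, the equations before the last say that $p_0,p_1\in K[x]$ and
$$q_0=p_0(x^2),\qquad q_1=p_1(x^2),\qquad q_2=p_1(x^3).$$
Write $p_0(x^2)+xp_1(x^2)=\sum_nf_nx^n$. The last equation becomes
$$\sum_nf_n\,(x^n-x^{T(n)})=x^N-x.$$

If $T^j(N)=1$, the polynomial $\sum_{i<j}x^{T^i(N)}$ gives a solution. Conversely, consider the linear form that adds the coefficients of those $x^n$ for which the orbit of $n$ contains $1$. It vanishes on the left side. It therefore vanishes on $x^N-x$, so the orbit of $N$ contains $1$.

This last argument adds up coefficients, which is impossible for a rational function. To exclude rational solutions, we now make the orbits grow.

## 3 Collatz Equations

In this section, we attach a functional equation to each counter machine. It has a rational solution exactly when the machine halts (Theorems 3.2 and 3.4).

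### 3.1 Interlude: Counter machines

A *counter machine* has finitely many states and finitely many counters with values in $\mathbb N$. One state is initial and a different one is halting. Each state other than the halting state carries one instruction, of one of two kinds:

- increment a counter and move to a given state;
- if a counter is positive, decrement it and move to a given state, and otherwise move to a second given state.

For every recursively enumerable $S\subseteq\mathbb N$, some counter machine halts from the initial counters $(s,0,\dots,0)$ exactly when $s\in S$ [16].

**Definition 3.1.** An *expanding Collatz function* $g$ consists of a modulus $k\ge2$, a set $\mathcal I\subseteq\{1,\dots,k-1\}$ of *active* residues, and rational numbers $\rho_r\ge2$ for $r\in\mathcal I$. The numbers $a_r=\rho_rk$ and $b_r=\rho_rr$ must be integers.

For an integer $n\equiv r\pmod k$ with $r\in\mathcal I$, we put $g(n)=\rho_rn$. Thus
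$$g(km+r)=a_rm+b_r.$$
Elsewhere, $g$ is undefined. The *orbit* of $N\ge1$ is the sequence $N,g(N),g^2(N),\dots$, continued for as long as it is defined.

**Theorem 3.2** (after Conway [9])**.** *For every recursively enumerable $S\subseteq\mathbb N$, there is an expanding Collatz function under which the orbit of $3\cdot2^s$ is finite exactly when $s\in S$.*

*Proof.* Take a counter machine for $S$. Assign distinct primes $\pi_j$ to its counters and $\theta_e$ to its states, with $2$ for the first counter and $3$ for the initial state. Let $k$ be the product of these primes. Encode the configuration with state $e$ and counters $(n_j)$ as $\theta_e\prod_j\pi_j^{n_j}$. The initial configuration has code $3\cdot2^s$.

Call a residue $r$ active when exactly one state prime $\theta_e$ divides it and $e$ is not the halting state. The residue $0$ is not active. For active $r$, define $\sigma_r$ from the instruction of $e$, which acts on some counter $j$:
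$$\sigma_r=\begin{cases}\pi_j\theta_{e'}/\theta_e&\text{for an increment},\\ \theta_{e'}/(\pi_j\theta_e)&\text{for a test, when }\pi_j\mid r,\\ \theta_{e'}/\theta_e&\text{for a test, when }\pi_j\nmid r.\end{cases}$$
In each case, $e'$ is the corresponding next state. The denominator divides both $r$ and $k$. Multiplying a code of residue $r$ by $\sigma_r$ gives the code of the next configuration. A code has an inactive residue exactly when its state is halting.

Choose an integer $\kappa\equiv1\pmod k$ so large that $\rho_r=\kappa\sigma_r\ge2$ for all active $r$. Multiplication by $\kappa$ does not change residues. By induction, $g^i(3\cdot2^s)$ is $\kappa^i$ times the code of the configuration after $i$ steps. The orbit therefore ends exactly when the machine halts. ∎

### 3.2 The equation of an orbit

**Definition 3.3.** The *Collatz equation* of $g$ and $N\ge1$, in the unknowns $p_0,\dots,p_{k-1}$, is
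$$\sum_{r=0}^{k-1}x^r\,p_r(x^k)-\sum_{r\in\mathcal I}x^{b_r}\,p_r(x^{a_r})=x^N.\tag{3}$$

**Theorem 3.4.** *Equation (3) has exactly one solution in Laurent series $p_r\in K((x))$. It is determined by*
$$\sum_{r=0}^{k-1}x^rp_r(x^k)=\sum_{n\text{ in the orbit of }N}x^n.\tag{4}$$
*If the orbit is finite, the $p_r$ are polynomials with coefficients $0$ and $1$, and they solve (3) already over $\mathbb Z$. If the orbit is infinite, (3) has no solution in $K(x)$.*

*Proof.* Sorting exponents by residue shows that
$$(p_r)_r\longmapsto f=\sum_rx^rp_r(x^k)$$
is a bijection from $K((x))^k$ to $K((x))$. Write $f=\sum_nf_nx^n$. Equation (3) becomes
$$f-\mathcal Cf=x^N,\qquad\text{where}\quad\mathcal Cf=\sum_{n\in\operatorname{dom}g}f_nx^{g(n)}.$$
The series (4) solves this equation by telescoping, over $\mathbb Z$ and hence over $K$.

For uniqueness, suppose that $f=\mathcal Cf$ and $f\ne0$. Choose $n$ in the support of $f$ with $|n|$ least. Then $n=g(m)$ for some $m$ in the support. The residue $0$ is inactive, so $m\neq0$. This gives $|n|\ge2|m|>|m|$, a contradiction.

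It remains to treat an infinite orbit. If all the $p_r$ were rational, the series (4) would be rational too. Its coefficients would eventually satisfy a recurrence
$$f_n=\lambda_1f_{n-1}+\dots+\lambda_df_{n-d}.$$
Far enough out, $d$ consecutive zeros would then force all later coefficients to vanish. But $g(n)\ge2n$ along the orbit, so (4) has infinitely many nonzero terms, with gaps tending to infinity. ∎

## 4 Linear Systems

We now combine the two previous sections into an undecidable family of linear systems (Theorem 4.4).

### 4.1 Rational solutions

We need only equations in which each term has a coefficient on one side.

**Definition 4.1.** A *split linear system* over a ring $R$ is a finite family of equations
$$\sum_{j=1}^m\alpha_{ij}\,\xi_j-\sum_{j=1}^m\xi_j\,\beta_{ij}=c_i\qquad(i=1,\dots,\ell),$$
with coefficients $\alpha_{ij},\beta_{ij},c_i\in R$ and unknowns $\xi_1,\dots,\xi_m$.

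**Definition 4.2.** Let $g$ be an expanding Collatz function, and put
$$\mathcal J=\{(r,k):0\le r<k\}\cup\{(r,a_r):r\in\mathcal I\}.$$
The system $\mathcal L(g,N)$ has unknowns $p_r$ for $0\le r<k$, and $q_{r,a}$ and $\eta_{r,a}$ for $(r,a)\in\mathcal J$. Its equations are those of Figure 3.

$$\begin{gathered}
xp_r-p_rx=0,\qquad xq_{r,a}-q_{r,a}x=0,\\
x^a\eta_{r,a}+yp_r-\eta_{r,a}x-q_{r,a}y=0,\\
\sum_{r=0}^{k-1}x^rq_{r,k}-\sum_{r\in\mathcal I}x^{b_r}q_{r,a_r}=x^N.
\end{gathered}$$

**Figure 3.** *The split linear system $\mathcal L(g,N)$. Its left-hand side does not depend on $N$.*

Solutions of linear equations can be transported along maps that are not multiplicative. This lets us treat many rings at once.

**Definition 4.3.** A ring $R$ with marked elements $x,y$ is *admissible* when, for some field $K$, there is a homomorphism of $\mathbb Z\langle x,y\rangle$-bimodules $\varepsilon\colon R\to\mathcal D$ with $\varepsilon(1)=1$.

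The free field is admissible. So are $\mathbb Z\langle x,y\rangle$ and every subring of $\mathcal D$ that contains $x$ and $y$.

If $x$ and $y$ freely generate a subgroup $H$ of a group $\Gamma$, the group rings $\mathbb Z[\Gamma]$ and $K[\Gamma]$ are admissible too. The map $\varepsilon$ discards the terms outside $H$ and evaluates the others in $\mathcal D$.

**Theorem 4.4.** *For every recursively enumerable $S\subseteq\mathbb N$, there is an expanding Collatz function $g$ with the following property. For every admissible ring $R$ and every $s\in\mathbb N$,*
$$\mathcal L(g,3\cdot2^s)\text{ is solvable in }R\iff s\in S.$$
*In the free field, the system has at most one solution. In particular, solvability of linear systems over the free field is undecidable, for every ground field.*

*Proof.* Take $g$ from Theorem 3.2, and put $N=3\cdot2^s$.

Let $s\in S$. The orbit of $N$ is finite, so Theorem 3.4 gives $p_r\in\mathbb Z[x]$ solving (3). Put $q_{r,a}=p_r(x^a)$ and define $\eta_{r,a}$ by (2). That sum telescopes over $\mathbb Z$, so we have a solution in $\mathbb Z\langle x,y\rangle$. Its image is a solution in $R$.

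Conversely, take a solution in $R$. Since $\varepsilon(x^N)=x^N$, applying $\varepsilon$ gives a solution in $\mathcal D$. By Theorem 2.1, its components $p_r$ and $q_{r,a}$ lie in $K(x)$. Every exponent $a$ occurring in $\mathcal J$ is at least $2$, so Theorem 2.2 gives $q_{r,a}=p_r(x^a)$. The last equation of Figure 3 now says that the rational functions $p_r$ solve (3). By Theorem 3.4, the orbit of $N$ is finite, and so $s\in S$.

In $\mathcal D$, the $p_r$ are unique by Theorem 3.4. They determine the other unknowns by Theorem 2.2. For undecidability, choose $S$ non-recursive. ∎

**Corollary 4.5.** *It is undecidable whether a homogeneous linear system with coefficients in $\mathbb Z\langle x,y\rangle$ has a nonzero solution in $\mathcal D$.*

*Proof.* Add to $\mathcal L(g,N)$ an unknown $\lambda$ and the equations $x\lambda=\lambda x$ and $y\lambda=\lambda y$. Replace $x^N$ by $x^N\lambda$.

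By Theorem 2.1, $\lambda\in K(x)$. Evaluating $y\lambda=\lambda y$ at a generic point of size two gives $\lambda(u_1)=\lambda(u_2)$, so $\lambda\in K$. If $\lambda=0$, all the unknowns vanish, by the uniqueness in Theorems 3.4 and 2.2. Otherwise we can divide by $\lambda$. A nonzero solution therefore exists exactly when $\mathcal L(g,N)$ is solvable. ∎

**Remark 4.6** (Generic matrices)**.** At a generic point $P$ of any size, $\mathcal L(g,N)$ always has a matrix solution. Put
$$q_{0,k}=P_x^N,\qquad(\eta_{0,k})_{ij}=\frac{u_i^N\,(P_y)_{ij}}{u_i^k-u_j},$$
and set the other unknowns to zero. The undecidable question is whether some solution is given by a rational formula that is independent of the size.

### 4.2 Formal solutions

The system also always has a solution in the ring $K\langle\!\langle X\rangle\!\rangle$ of noncommutative power series. A small change makes it detect divergence there. Let $\mathcal L^+(g,N)$ be $\mathcal L(g,N)$ together with the equations $p_r=0$ for $r\notin\mathcal I$.

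**Theorem 4.7.** *With $S$ and $g$ as in Theorem 4.4, the system $\mathcal L^+(g,3\cdot2^s)$ is solvable in $K\langle\!\langle X\rangle\!\rangle$ exactly when $s\notin S$.*

*Proof.* Suppose that a series commutes with $x$. Each non-empty word in its support then ends in $x$, and moving that letter to the front gives another word in the support. Repeating this shows that the word is a power of $x$. In any solution, therefore, $p_r$ and $q_{r,a}$ lie in $K[[x]]$.

Restrict the equation for $\eta_{r,a}$ to the words $x^iyx^j$, and write these as $u^iv^j$. We find that $u^a-v$ divides $q_{r,a}(u)-p_r(v)$ in $K[[u,v]]$. Setting $v=u^a$ gives $q_{r,a}=p_r(x^a)$. Conversely, when this equality holds, formula (2) defines a series $\eta_{r,a}$ that solves the equation.

Hence $\mathcal L(g,N)$ is solvable, and in every solution the $p_r$ are given by (4). They vanish for all $r\notin\mathcal I$ exactly when the orbit never meets an inactive residue, that is, when it is infinite. ∎

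## 5 Conjugacy of Pairs

This section reduces split linear systems to conjugacy of pairs of matrices (Theorem 5.4). The three steps are valid over any ring $R$. We write $E_{ij}$ for the matrix units.

### 5.1 Intertwining equations

The first step stores every unknown twice in a matrix. The copy in a column receives the left coefficients, and the copy in a row receives the right coefficients.

**Lemma 5.1.** *Given a split linear system, consider the following triples $(A,B,C)$ of square matrices, indexed by $0,\dots,m$:*
$$(E_{0j},\ E_{j0},\ 0)\qquad(1\le j\le m),$$
$$\Big(\sum_{j=1}^m\alpha_{ij}E_{0j},\ \sum_{j=1}^m\beta_{ij}E_{j0},\ c_iE_{00}\Big)\qquad(1\le i\le\ell).$$
*The system is solvable in $R$ if and only if one matrix $\Xi$ over $R$ satisfies $A\Xi-\Xi B=C$ for all these triples.*

*Proof.* The first family of equations says exactly that $\Xi_{j0}=\Xi_{0j}$ and $\Xi_{jh}=0$ for all $j,h\ge1$. Assume this, and put $\xi_j=\Xi_{j0}$. For the $i$-th triple of the second family,
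$$A\Xi-\Xi B=\Big(\sum_j\alpha_{ij}\xi_j-\sum_j\xi_j\beta_{ij}\Big)E_{00}.$$
The second family is therefore the original system. ∎

**Lemma 5.2.** *Let $(A_h,B_h,C_h)$, for $1\le h\le t$, be triples of square matrices of one size. Put*
$$M_0=M_0'=\begin{pmatrix}0&I\\0&0\end{pmatrix},\qquad M_h=\begin{pmatrix}A_h&C_h\\0&B_h\end{pmatrix},\qquad M'_h=\begin{pmatrix}A_h&0\\0&B_h\end{pmatrix}.$$
*The tuples $(M_0,\dots,M_t)$ and $(M'_0,\dots,M'_t)$ are conjugate over $R$ if and only if the equations $A_h\Xi-\Xi B_h=C_h$ have a common solution over $R$.*

*Proof.* A solution $\Xi$ gives the conjugating matrix $\left(\begin{smallmatrix}I&\Xi\\0&I\end{smallmatrix}\right)$.

Conversely, let $G$ be invertible with $GM_h=M'_hG$ for all $h$. Commuting with $M_0$ forces $G=\left(\begin{smallmatrix}G_1&G_2\\0&G_1\end{smallmatrix}\right)$. The inverse of $G$ also commutes with $M_0$ and has the same form, so $G_1$ is invertible. The remaining equations say that
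$$G_1A_h=A_hG_1,\qquad G_1B_h=B_hG_1,\qquad G_1C_h+G_2B_h=A_hG_2.$$
Thus $\Xi=G_1^{-1}G_2$ is a common solution. ∎

### 5.2 From tuples to pairs

**Lemma 5.3.** *Let $T=\operatorname{diag}(M_0,\dots,M_t)$ and $T'=\operatorname{diag}(M'_0,\dots,M'_t)$, with square blocks of one size. Let $J$ have identity blocks immediately above the block diagonal and zeros elsewhere. The two tuples are conjugate over $R$ if and only if the pairs $(J,T)$ and $(J,T')$ are.*

*Proof.* If $G_0$ conjugates the tuples, then $\operatorname{diag}(G_0,\dots,G_0)$ conjugates the pairs.

Conversely, a matrix $G$ that commutes with $J$ is block upper triangular, with all its diagonal blocks equal to one matrix $G_0$. If $G$ is invertible, its inverse has the same form, so $G_0$ is invertible. The diagonal blocks of $GT=T'G$ give $G_0M_h=M'_hG_0$. ∎

**Theorem 5.4.** *For every recursively enumerable $S\subseteq\mathbb N$, there are a size $n$, unipotent matrices $U,V\in\mathrm{GL}_n(\mathbb Z\langle x,y\rangle)$ and a matrix unit $E$ with the following property. Every matrix $V_s=V+x^{3\cdot2^s}E$ is unipotent and, for every admissible ring $R$,*
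$$(U,V_s)\text{ and }(U,V)\text{ are conjugate in }\mathrm{GL}_n(R)\iff s\in S.$$
*In particular, there is an $n$ for which conjugacy of pairs in $\mathrm{GL}_n(\mathcal D)$ is undecidable, for every ground field.*

*Proof.* Apply Lemmas 5.1, 5.2 and 5.3, in this order, to the system $\mathcal L(g,3\cdot2^s)$ of Theorem 4.4. The resulting pairs $(J,T)$ and $(J,T')$ are conjugate over $R$ exactly when $s\in S$.

The matrices $J$ and $T'$ do not depend on $s$. The system has only one nonzero right-hand side, so $T=T'+x^{3\cdot2^s}E$ for a fixed matrix unit $E$.

All the matrices $A$ and $B$ of Lemma 5.1 have square zero. Each $M_h$ and $M'_h$ is therefore nilpotent, and so are $T$ and $T'$. The matrix $J$ is nilpotent as well. Put $U=I+J$ and $V=I+T'$. Adding identity matrices does not affect conjugacy. ∎

## 6 Conclusions

The free field has a solvable word problem and an effective one-sided linear algebra. Its two-sided linear algebra can express every recursively enumerable set. The obstruction to solving our systems disappears at generic matrix points. It appears when two generic points are glued along eigenvalues related by $v=u^a$, and it then forces a functional equation. Since a pair of invertible matrices is a representation of the free group of rank two, isomorphism of such representations over the free field is undecidable in a fixed dimension.

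### 6.1 Further work

***One unknown.*** We have not decided whether a single equation $\sum_ia_i\xi b_i=c$ in one scalar unknown can be solved algorithmically, in the free algebra or in the free field. Sela [19] has analysed monomial equations in one unknown over free algebras.

***Small sizes.*** The size $n$ in Theorem 5.4 comes from a universal counter machine and is very large. We do not know the least size at which conjugacy of pairs becomes undecidable. Our reduction also needs two matrices, and it says nothing about the conjugacy of single matrices.

## A Generic points and centralizers

**Lemma A.1** (From Lemma 1.4)**.** *Let the domain of $r$ contain a point of size $n_0$. The domain is closed under block upper triangular extension, and evaluation respects the diagonal blocks. It contains all generic points of sizes divisible by $n_0$. If $r$ vanishes at all of these points, then $r=0$ in $\mathcal D$.*

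*Proof.* The first claim follows by induction on $r$. Sums and products respect block triangular form. A block triangular matrix with invertible diagonal blocks is invertible, and its inverse is block triangular with the inverse diagonal blocks.

Let $n$ be a multiple of $n_0$. By taking direct sums, the domain in size $n$ is non-empty. It is Zariski open, defined over $K$ and invariant under simultaneous conjugation. On it, the entries of $r$ are regular functions defined over $K$, and $r$ commutes with conjugation.

Let $\Delta_n$ be the linear space of points at which $x$ is diagonal. Its conjugates form a dense set, so the domain meets $\Delta_n$. The intersection is a non-empty open subset of $\Delta_n$ defined over $K$. It therefore contains every point with algebraically independent coordinates.

If $r$ vanishes at such a point, it vanishes on the whole intersection. By conjugation and density, it vanishes on the domain in size $n$. Finally, let $P$ be a point of the domain of any size. The direct sum of $n_0$ copies of $P$ has size divisible by $n_0$, so $r(P)=0$. Theorem 1.2 gives $r=0$. ∎

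**Theorem A.2** (From Theorem 2.1)**.** *The centralizer of $x$ in $\mathcal D$ is $K(x)$.*

*Proof.* Every element of $K(x)$ commutes with $x$. Conversely, let $xp=px$, and let the domain of $p$ contain a point of size $n_0$. All generic points below have size divisible by $n_0$. At such a point $P$, the matrix $p(P)$ commutes with a diagonal matrix with distinct entries, so it is diagonal.

Let $P$ and $Q$ be generic points, not necessarily independent of each other, with $(P_x)_{ii}=(Q_x)_{jj}$. Define $W$ by
$$W_x=\begin{pmatrix}P_x&E_{ij}\\0&Q_x\end{pmatrix},\qquad W_z=\begin{pmatrix}P_z&0\\0&Q_z\end{pmatrix}\quad(z\ne x).$$
Let $Z$ be the upper right block of $p(W)$. The equation $px=xp$ gives
$$p(P)E_{ij}+ZQ_x=P_xZ+E_{ij}\,p(Q).$$
In the entry $(i,j)$, the two terms containing $Z$ cancel. This leaves
$$p(P)_{ii}=p(Q)_{jj}.\tag{5}$$

Now choose generic points $P$ and $Q$ of size $n_0$ with $(P_x)_{11}=(Q_x)_{11}=u$, and with all their other coordinates jointly algebraically independent over $K(u)$. Write $K(P)$ and $K(Q)$ for the fields generated by their coordinates. By (5),
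$$p(P)_{11}\in K(P)\cap K(Q)=K(u).$$
Hence $p(P)_{11}=f(u)$ for some $f\in K(x)$.

Let $P'$ be any generic point, and put $u'=(P'_x)_{ii}$. Choose a generic point $P''$ of size $n_0$ with $(P''_x)_{11}=u'$. The $K$-isomorphism $K(P)\to K(P'')$ that matches coordinates shows that $p(P'')_{11}=f(u')$. By (5) again, $p(P')_{ii}=f(u')$.

Thus $p-f(x)$ vanishes at every generic point of size divisible by $n_0$. By Lemma A.1, $p=f(x)$. ∎
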